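# A Market-Share Threshold for Cournot–Walras Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large firm's output moves every price and, through its dividends, the incomes of its own customers. Roberts and Sonnenschein (1977) showed that a convex economy with such firms may have no Cournot–Walras equilibrium. Existence theorems for the general model therefore assume that profit is quasi-concave. We derive this property from preferences, technologies and ownership. For a class of gross-substitutes preferences that includes CES and non-homothetic cases, a pure equilibrium exists whenever no firm can supply more than an explicit share of any market. With CES elasticity $\sigma$, the share is $\sigma/[1+(\sigma-1)R]$, where $R$ measures how much households' tastes differ. It does not depend on the numéraire or on the numbers of goods, households and firms. It equals one under Cobb–Douglas or identical tastes. For every $\sigma>1$, the order $1/R$ cannot be improved. The method extends to marketed inputs, to nested CES demand, and to firms that maximize their owners' utility.

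**Keywords:** oligopoly, general equilibrium, existence, income effects, market shares.

## 1 Introduction

Cournot's firms face a demand curve that is given to them. In a whole economy, demand comes from incomes, and those incomes depend on what firms produce. Gabszewicz and Vial (1972) built this feedback into a model. Firms choose production plans, households trade competitively given the plans, and every firm foresees the resulting prices. An equilibrium of this game is called a Cournot–Walras equilibrium.

To prove existence, Gabszewicz and Vial assumed that each firm's profit is quasi-concave in its own plan. That is an assumption about the equilibrium price map, which the modeler does not choose. Roberts and Sonnenschein (1977) showed that the usual convexity assumptions do not imply it and that equilibrium can fail to exist. Dierker and Grodal (1986) showed that even mixed equilibria can fail to exist, and that existence can turn on how prices are normalized. Finding conditions on primitives that restore existence became a standing problem of the field (Hart, 1985; Bonanno, 1990). We ask what such conditions look like when households differ, firms sell several goods, and every income effect is taken into account.

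We work in the Gabszewicz–Vial model, with arbitrary convex production sets, arbitrary shareholdings, and any bundle as numéraire. Households have smooth, normal, gross-substitutes demand, and their inverse demand is log-convex. This class contains Cobb–Douglas, CES with elasticity above one, nested CES, and non-homothetic preferences with good-specific elasticities.

We show that an equilibrium exists whenever market shares stay below a threshold. For CES households the threshold is
$$\alpha^*=\frac{\sigma}{1+(\sigma-1)R},$$
where $R$ is the largest ratio between two households' budget shares on the same good. The argument starts from the firm's shadow prices, which measure the profit from an extra unit of each good after all prices and incomes adjust. Suppose that every price increase lowers every household's demand when that demand is valued at the shadow prices. Then the firm's first-order condition rules out all deviations, however large. A bound on market shares delivers this sign condition.

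The dependence on $R$ is real. For every $\sigma>1$ we construct CES duopolies with market shares of order $1/R$ and no equilibrium. Small firms alone therefore do not guarantee existence: they must be small relative to the differences among their customers. Cobb–Douglas is the only CES specification for which existence holds whatever the tastes and firm sizes.

The closest results fall into three groups. The first is asymptotic. Novshek and Sonnenschein (1978), Roberts (1980) and Mas-Colell (1983) obtain equilibria near a regular competitive equilibrium once firms are small enough, without saying how small. They allow broader preferences than we do. Bonnisseau and Florig (2003) prove generic existence in large replicas of linear exchange economies. Our threshold applies to a given finite economy and can be computed without solving it.

The second group imposes more structure. Shirai (2010) proves existence with a representative consumer whose utility is additively separable, and allows nonconvex technologies. Azar and Vives (2021) work with parametric sectors and separate classes of workers and owners. Grandmont (1993) derives existence from the distribution of demand characteristics, in partial equilibrium. To our knowledge, no earlier theorem gives conditions on primitives for the Gabszewicz–Vial model with heterogeneous households, multiproduct firms and arbitrary ownership.

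The third group changes the game. Negishi (1961) lets firms use perceived demand curves, and Kaas (2001) lets them ignore the effect of their dividends on demand. Sahi and Yao (1989) and Codognato and Julien (2013) prove existence for market games in which traders submit bids. Kleyer (2026) studies competition in schedules. We keep the original game.

One ingredient comes from the computation of competitive equilibria. Nenakov and Primak (1983) wrote the equilibrium of a linear exchange economy as a convex program in log prices. Jain (2007) extended the program to preferences with log-convex inverse demand; see also Jain and Varadarajan (2006) and Chen, Ye and Zhang (2010). We use the same convex inequalities, but at prices that do not clear the exchange economy. The new steps are to build their multipliers from a firm's shadow prices and to sign those multipliers using market shares.

Section 2 describes the economy. Section 3 establishes the threshold and shows that its order is exact. Section 4 treats marketed inputs, nested demand and owner utility, and Section 5 discusses uses and limits. Proofs are in the appendices.

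## 2 Model

We describe firms first, then households, and finally the indices that enter the threshold.

There are $L\ge2$ goods, finitely many households $h$, and finitely many firms $j$. Firm $j$ chooses an output vector $y_j$ from a nonempty compact convex set $Y_j\subset\mathbb R^L_+$. Its inputs are firm-specific and are not traded; Section 4.1 relaxes this. Write $Y=\prod_jY_j$.

Household $h$ has a nonzero endowment $\omega_h\ge0$ and shares $\theta_{hj}\ge0$, with $\sum_h\theta_{hj}=1$. The aggregate endowment $\Omega=\sum_h\omega_h$ is strictly positive. Given $y\in Y$, holdings and total supply are
$$w_h(y)=\omega_h+\sum_j\theta_{hj}y_j,\qquad X(y)=\Omega+\sum_jy_j .$$
Let $x_h(p,m)$ be demand at prices $p\gg0$ and income $m>0$. Prices $p(y)$ solve
$$\sum_hx_h\big(p,\,p\cdot w_h(y)\big)=X(y).\tag{1}$$
They are unique up to scale (Lemma 1), and we normalize them to sum to one. Firm $j$ measures profit in units of a nonzero bundle $b_j\ge0$, which may be a single good:
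$$\Pi_j(y)=\frac{p(y)\cdot y_j}{p(y)\cdot b_j}.\tag{2}$$
A *Cournot–Walras equilibrium* is a pure Nash equilibrium of the game with strategy sets $Y_j$ and payoffs $\Pi_j$.

**Assumption 1 (Demand).** Each utility function $U_h$ is $C^2$ on $\mathbb R^L_{++}$ with $\nabla U_h\gg0$. Demand is single-valued, strictly positive and $C^1$. In addition:

1. Goods are normal: $\partial x_{hg}/\partial m>0$.
2. Goods are gross substitutes: $\partial x_{hg}/\partial p_k\ge0$ for $k\ne g$.
3. Inverse demand is log-convex: each function $\psi_{hg}(x)=\partial_gU_h(x)/(x\cdot\nabla U_h(x))$ has a convex logarithm.

The name in part 3 reflects the first-order condition $\psi_h(x_h(p,m))=p/m$.

The assumption is maintained throughout. Appendix A verifies it for two families.

- The *additive family* has $\partial_gU_h=(a_{hg}/x_g)^{1/\sigma_{hg}}$, with $a_{hg}>0$ and $\sigma_{hg}\ge1$. It is CES when a household's exponents are equal, Cobb–Douglas when they all equal one, and non-homothetic otherwise.
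- The *nested CES family* has elasticity $\sigma_0\ge1$ across nests and $\sigma_\ell\ge\sigma_0$ within nest $\ell$, as in Atkeson and Burstein (2008).

Define marginal budget shares and substitution coefficients by
$$\beta_{hg}=p_g\frac{\partial x_{hg}}{\partial m},\qquad \sigma_{hgk}=1+\frac{\partial x_{hg}/\partial p_k}{x_{hk}\,\partial x_{hg}/\partial m}\quad(g\ne k).$$
For homothetic preferences, these are the budget shares and the Allen elasticities of substitution. In the additive family, $\sigma_{hgk}=\sigma_{hk}$.

Let prices range over all $p\gg0$, and incomes over $m_h=p\cdot w_h(y)$ with $y\in Y$. Over this range, set
$$\underline\sigma=\inf\sigma_{hgk},\qquad\bar\sigma=\sup\sigma_{hgk},\qquad R=\sup\frac{\beta_{hg}}{\beta_{h'g}} .$$
None of these requires solving (1). With a common CES elasticity $\sigma>1$, we have $\underline\sigma=\bar\sigma=\sigma$ and
$$R=\max_{h,h',g,k}\frac{a_{hg}\,a_{h'k}}{a_{h'g}\,a_{hk}}.\tag{3}$$
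Finally, define the largest attainable market share and the threshold:
$$\alpha=\max_{y\in Y,\,j,\,k}\frac{y_{jk}}{X_k(y)},\qquad\alpha^*=\frac{\underline\sigma}{1+(\bar\sigma-1)R}\le1 .\tag{4}$$
Statements involving $\alpha^*$ presume that $\bar\sigma$ and $R$ are finite.

## 3 Equilibrium and the Market-Share Threshold

This section identifies a firm's marginal incentives, shows when they determine its global optimum, and then shows how existence fails beyond the threshold.

### 3.1 Shadow Prices and the Demand Feedback

Call $e=(e_h)$ an *endowment list* if every $e_h\ge0$ is nonzero and $\sum_he_h\gg0$. For any $p\gg0$, market-clearing or not, the Jacobian of its excess demand is
$$A_{gk}(p,e)=\sum_h\left(\frac{\partial x_{hg}}{\partial p_k}+e_{hk}\frac{\partial x_{hg}}{\partial m}\right),$$
evaluated at incomes $p\cdot e_h$.

To study firm $j$, remove its output and pay its shareholders their profit in the numéraire:
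$$e_h^j(y)=\omega_h+\sum_{i\ne j}\theta_{hi}y_i+\theta_{hj}\Pi_j(y)\,b_j .\tag{5}$$
At $p(y)$, this list gives every household its actual income, and
$$\sum_he^j_h(y)\ge X(y)-y_j .\tag{6}$$

**Lemma 1 (Prices and shadow prices).**

(i) Every endowment list has a unique normalized market-clearing price vector. It is a $C^1$ function of the endowments.

(ii) The matrix $A(p,e)$ has a unique left null vector $\lambda(p,e)$ with coordinates summing to one. This vector is strictly positive and continuous in $(p,e)$.

(iii) The gradient $\nabla_{y_j}\Pi_j(y)$ is a positive multiple of $\lambda_j(y):=\lambda(p(y),e^j(y))$.

We call $\lambda_j$ the firm's *shadow prices*. They differ from market prices because extra output changes the value of the firm's other sales and redistributes income among its customers.

Given $(p,e)$ and $\lambda=\lambda(p,e)$, define
$$c_{hk}=-p_k\,\lambda\cdot\frac{\partial x_h}{\partial p_k}(p,\,p\cdot e_h).\tag{7}$$
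This is the rate at which a proportional rise in $p_k$ lowers the shadow value of household $h$'s demand, holding its income fixed.

**Lemma 2 (From local signs to a global bound).** Fix an endowment list $e$ and $p\gg0$, and let $X=\sum_hx_h(p,p\cdot e_h)$.

(i) Suppose $c_{hk}\ge0$ for all $h,k$. Then, for all $p'\gg0$ and all incomes $m_h'\ge p'\cdot e_h$,
$$\lambda\cdot\sum_hx_h(p',m_h')\ge\lambda\cdot X .\tag{8}$$
The inequality is strict if $m'_h>p'\cdot e_h$ for some $h$.

(ii) All $c_{hk}$ are nonnegative if households have identical homothetic preferences. They are also nonnegative if $\sum_he_h\ge(1-\alpha^*)X$ and $p\cdot e_h=p\cdot w_h(y)$ for all $h$ and some $y\in Y$.

Part (i) turns information at one price vector into a bound at all price vectors. For a firm, it says that any plan yielding more profit must have a higher value at the current shadow prices.

Part (ii) rests on a property of $\lambda$. At every good $k$, the sum $\sum_hc_{hk}$ is positive. With identical homothetic tastes, the terms of this sum have the same sign, so each is positive. With different tastes, one household's term can be negative. This happens when a price rise diverts its spending toward goods whose shadow prices are high relative to their market prices. The index $R$ limits how much stronger this diversion can be for one household than for another.

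### 3.2 Existence

Call $y\in Y$ *stationary* if every firm satisfies its first-order condition:
$$\nabla_{y_j}\Pi_j(y)\cdot(y_j'-y_j)\le0\quad\text{for all }y_j'\in Y_j .$$

**Proposition 1 (Existence below the threshold).**

(i) A stationary profile exists.

(ii) Every stationary profile with $y_{jk}\le\alpha^*X_k(y)$ for all $j,k$ is a Cournot–Walras equilibrium.

(iii) If $\alpha\le\alpha^*$, each $\Pi_j$ is pseudo-concave, and hence quasi-concave, in $y_j$. An equilibrium exists, and the equilibria are exactly the stationary profiles.

The threshold does not involve the numéraires or the shapes of the production sets. With CES demand, it does not involve ownership either. At $\sigma=4$, for example, it is $4/7$ when $R=2$ and $1/4$ when $R=5$. In two important cases there is no restriction at all.

**Corollary 1 (No limit on size).** A Cournot–Walras equilibrium exists, whatever the market shares, in each of the following cases:

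(i) Households have Cobb–Douglas preferences with arbitrary positive weights.

(ii) Households have identical homothetic preferences satisfying Assumption 1, such as nested CES.

Part (ii) of the proposition restricts shares only at the stationary profile. A deviating firm may capture almost all of a market without affecting the conclusion. This gives an explicit number of competitors that suffices.

**Corollary 2 (How many firms suffice).** Suppose the firms fall into groups of at least $N$, where firms in a group have the same production set, numéraire and shareholdings. If $N\ge1/\alpha^*$, an equilibrium exists in which firms in a group choose the same plan. With a common CES elasticity, $N\ge R$ suffices.

### 3.3 Nonexistence with Small Firms

With a common CES elasticity, $\alpha^*\ge1/R$. One might hope that a better argument would give a threshold that does not vanish as tastes diverge. The next result rules this out.

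**Proposition 2 (The order $1/R$ is exact).** For every $\sigma>1$ there is a constant $C$ with the following property. For all sufficiently large $\bar R$, there is an economy with two firms, CES households of elasticity $\sigma$, and a single-good numéraire, such that
$$R\le\bar R,\qquad\alpha\le C/\bar R,$$
and no Cournot–Walras equilibrium exists. The production sets can be chosen to allow free disposal.

In the construction, one firm's main product is consumed mostly by a household that already owns a large stock of it. The firm's market share is therefore small, but that stock does little to absorb changes in output. The price is set at the margin by two sources of demand with different elasticities. Their combination makes the firm's profit convex along its production set, so it chooses an extreme plan. Its rival then responds in a way that makes the opposite extreme more profitable.

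## 4 Extensions

The baseline excludes traded inputs, bounds all substitution coefficients, and evaluates profit in a numéraire. This section relaxes each feature. Table 1 summarizes the results.

**Table 1. Sufficient conditions for existence.**

| Setting | Section | Condition |
|---|---|---|
| Baseline | 3.2 | $\alpha\le\alpha^*$ |
| Marketed inputs | 4.1 | Nonnegative holdings and $\alpha<\alpha^*$ |
| Aggregate endowment as numéraire | 4.2 | Output at most $(\underline\sigma\delta/\bar\eta)\,\Omega$ |
| Owner utility, Cobb–Douglas | 4.3 | None |
| Owner utility, CES | 4.3 | No owner holds more than $1/(3R)$ of a good |

### 4.1 Marketed Inputs

Let each $Y_j\subset\mathbb R^L$ be compact and convex and contain $0$, with negative coordinates denoting inputs. We require that plans leave households' holdings nonnegative. Formally, $(w_h(y))_h$ must be an endowment list for every $y\in Y$.

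**Proposition 3 (Existence with marketed inputs).** Under this requirement, an equilibrium exists if $\alpha<\alpha^*$. It also exists in both cases of Corollary 1.

Only shares of output enter $\alpha$, so firms may have large shares as buyers. The additional difficulty is that some plans make losses, in which case (5) can have negative entries. The proof steers the fixed point away from those plans.

### 4.2 Nested Demand and a Broad Numéraire

Under nested CES, $\bar\sigma$ can be infinite, so Proposition 1 may say nothing when tastes differ. A second bound uses own-price elasticities instead. Over the same prices and incomes as before, define
$$\bar\eta=\sup\left(-\frac{p_k}{x_{hk}}\frac{\partial x_{hk}}{\partial p_k}\right),\qquad\delta=\inf\sum_g\min\{\beta_{hg},\beta_{h'g}\}.$$
Here $\delta$ is the least overlap between two households' marginal budgets. It is the ergodic coefficient of Dobrushin (1956).

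**Proposition 4 (Existence with overlapping budgets).** In the baseline model, suppose $\bar\eta<\infty$, $\delta>0$, and $b_j=\Omega$ for all $j$. An equilibrium exists if $y_j\le\zeta\Omega$ for all $j$ and all $y_j\in Y_j$, where
$$\zeta=\underline\sigma\,\delta/\bar\eta .$$
With a common CES elasticity $\sigma>1$, this number is at least $2/(1+\sqrt R)$.

For nested CES households with common nests and elasticities, $\delta>0$ and $\zeta\ge\sigma_0\delta/\max_\ell\sigma_\ell$.

The CES bound falls more slowly in $R$ than $\alpha^*$ does. This is consistent with Proposition 2, where profit is measured in a good with a relatively small market. A broad numéraire prevents profit from being large relative to any one market.

### 4.3 Owner Utility

Cournot–Walras equilibria depend on the numéraire (Gabszewicz and Vial, 1972; Dierker and Grodal, 1999). Grodal (1996) removes this dependence by giving each firm a single owner, who chooses its plan to maximize her utility at the resulting prices. Call a pure Nash equilibrium of this game an *owner equilibrium*. Production sets are as in the baseline.

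**Proposition 5 (Existence without a numéraire).** An owner equilibrium exists in each of the following cases:

(i) Households have Cobb–Douglas preferences.

(ii) Households have CES preferences with a common elasticity $\sigma>1$, and $w_o(y)\le X(y)/(3R)$ for every owner $o$ and every $y\in Y$.

An owner can gain from a price change even if her old bundle becomes unaffordable, because she substitutes. Under Cobb–Douglas, Lemma 2 already accounts for this. Under CES it does not, and the proof covers the extra gain with slack in the other households' inequalities.

## 5 Discussion

The results identify two forces behind nonexistence in this class of economies: the firm's weight in its markets, and the differences among its customers. For CES demand with $\sigma>1$, the product $\alpha R$ governs the worst case. Existence is guaranteed when it is at most one and can fail once it exceeds a constant.

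**Implications for applied work.** Models of oligopoly in general equilibrium are usually solved through first-order conditions. In the baseline model, Proposition 1(ii) certifies such a solution as an equilibrium using its own market shares. If a share exceeds the threshold, one can still compute the numbers $c_{hk}$ for each firm. If they are all nonnegative, Lemma 2(i) rules out every deviation.

**Scope, limitations, and future directions.** Our conditions are sufficient, and they do not characterize existence economy by economy. Proposition 2 matches the threshold only up to a factor that depends on $\sigma$. We do not address uniqueness, gross complements, or nonconvex technologies.

Proposition 3 also excludes economies in which owners with no labor endowment hire workers with different tastes, since those owners hold negative amounts of labor. Their income is then no longer log-convex in log prices, and the proof of Lemma 2 does not apply. Extending the threshold to that case is the natural next step.

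## Appendix A: Proofs

**Verification of the examples.** We omit the household index where possible.

*Additive family.* The function $x\cdot\nabla U=\sum_ga_g^{1/\sigma_g}x_g^{1-1/\sigma_g}$ is positive and concave, and $\log\partial_gU$ is convex. Hence $\log\psi_g$ is convex.

Demand is $x_g=a_g(\xi p_g)^{-\sigma_g}$, where $\xi$ is the marginal utility of income. Differentiating the budget constraint in $m$ and $p_k$ gives
$$dm+(\sigma_k-1)x_k\,dp_k=-\Big(\sum_g\sigma_gp_gx_g\Big)\,d\log\xi .$$
For $g\ne k$, demand $x_g$ depends on $(m,p_k)$ only through $\xi$. Thus goods are normal, $\sigma_{gk}=\sigma_k$, and $\beta_g$ is proportional to $\sigma_gp_gx_g$.

With a common CES elasticity,
$$\frac{\beta_{hg}}{\beta_{h'g}}=\frac{a_{hg}}{a_{h'g}}\sum_k\beta_{hk}\frac{a_{h'k}}{a_{hk}} .$$
For $\sigma>1$, letting one price tend to zero concentrates $\beta_h$ on that good. This gives (3).

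The index $R$ is also finite in non-homothetic cases, provided exponents are common across households and every $\omega_h\gg0$. Income ratios are then bounded, and so are the ratios of the multipliers $\xi_h$.

*Nested CES.* Take $U$ and the nest aggregates $Z_\ell$ homogeneous of degree one. For $g$ in nest $\ell$, $\psi_g$ is a constant times
$$U^{1/\sigma_0-1}\,Z_\ell^{\,1/\sigma_\ell-1/\sigma_0}\,x_g^{-1/\sigma_\ell}.$$
This is a product of nonpositive powers of positive concave functions, so it is log-convex.

The coefficient $\sigma_{gk}$ equals $\sigma_0$ across nests. Within nest $\ell$ it equals $\sigma_0+(\sigma_\ell-\sigma_0)/S_\ell$, where $S_\ell$ is the nest's budget share. Own-price elasticities in that nest are at most $\sigma_\ell$.

Suppose nests and elasticities are common. Ratios of two households' CES price indices are bounded at each level with elasticity above one, and shares are constant at each level with elasticity one. Budget-share ratios are therefore bounded, and $\delta>0$. ∎

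**Proof of Lemma 1.**

*Part (ii).* By Assumption 1 and $\sum_he_h\gg0$, the off-diagonal entries of $A$ are positive. Homogeneity of demand gives $Ap=0$. For large $t$, the matrix $A+tI$ is positive and has the positive eigenvector $p$ with eigenvalue $t$. By the Perron–Frobenius theorem, this eigenvalue is simple and has a positive left eigenvector. Uniqueness of the normalized eigenvector gives continuity.

*Part (i).* We use two standard results (Mas-Colell, Whinston and Green, 1995, Propositions 17.C.1 and 17.F.3).

- Suppose an excess demand function on $\mathbb R^L_{++}$ is continuous, homogeneous of degree zero, bounded below, and satisfies Walras' law. Suppose also that its largest coordinate tends to infinity as prices approach a nonzero boundary point. Then it has a zero.
- Under strict gross substitutability, the zero is unique up to scale.

Only the boundary condition needs checking. Let $p^r\to p\ne0$, and let $I\ne\emptyset$ be the set of zero coordinates of $p$. Some household has $p\cdot e_h>0$. Form $\hat p^r$ by raising the prices in $I$ to one, and hold that household's income at $p^r\cdot e_h$.

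By gross substitutability, its spending outside $I$ is no larger at $p^r$ than at $\hat p^r$. Its spending on $I$ at $p^r$ is therefore at least its spending on $I$ at $\hat p^r$, which has a positive limit. Since the prices in $I$ tend to zero, its largest demand among those goods tends to infinity.

For smoothness, fix $p_L$ and delete the last row and column of $A$. The remaining matrix has nonnegative off-diagonal entries and maps $(p_1,\dots,p_{L-1})$ to a strictly negative vector. After scaling its columns by prices it is strictly diagonally dominant, so it is invertible.

The implicit function theorem and Walras' law give a locally unique $C^1$ solution. This solution extends to a neighborhood even when some endowment coordinates are zero. Derivatives at boundary points refer to this extension.

*Part (iii).* Fix $y$, and write $\tilde w_h=\omega_h+\sum_{i\ne j}\theta_{hi}y_i$. Define
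$$F(p',u')=\sum_hx_h\big(p',\,p'\cdot(\tilde w_h+\theta_{hj}u'b_j)\big)-\sum_h\tilde w_h .$$
Then $F(p(y),\Pi_j(y))=y_j$. The budget constraints give $p'\cdot F(p',u')=u'\,p'\cdot b_j$. Hence, if firm $j$ chooses the plan $F(p',u')$, prices $p'$ clear all markets and its profit is $u'$. Locally, therefore,
$$\Pi_j\big(F(p',u'),y_{-j}\big)=u' .$$
Differentiating in $p'$ shows that $\nabla_{y_j}\Pi_j$ is a left null vector of $A(p(y),e^j(y))$. Differentiating in $u'$ gives $\nabla_{y_j}\Pi_j\cdot\partial F/\partial u'=1$. Since $\partial F/\partial u'\gg0$, the gradient is a positive multiple of $\lambda_j$. ∎

**Proof of Lemma 2.** All statements are invariant to a positive rescaling of $\lambda$. Write
$$m_h=p\cdot e_h,\qquad\mu_g=\lambda_g/p_g,\qquad\nu_h=\lambda\cdot\frac{\partial x_h}{\partial m}=\sum_g\beta_{hg}\mu_g>0 .$$
Homogeneity of demand and the equation $\lambda^{\top}A=0$ give, respectively,
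$$\sum_kc_{hk}=\nu_hm_h,\qquad\sum_hc_{hk}=\sum_h\nu_h\,p_ke_{hk}.\tag{A.1}$$

*Part (i).* Let $x_h'=x_h(p',m_h')$, $v_k=\log(p_k'/p_k)$ and $z_h=\log(m_h'/m_h)$. Let $J_h$ be the square matrix with columns $p_k\,\partial x_h/\partial p_k$.

Differentiating $\log\psi_{hk}(x_h(p,m))=\log p_k-\log m$ in log prices gives $(D\log\psi_h)J_h=I$. Hence $J_h(D\log\psi_h)=I$ as well. Since the row vector $(c_{hk})_k$ equals $-\lambda^{\top}J_h$,
$$\sum_kc_{hk}\nabla\log\psi_{hk}(x_h)=-\lambda .$$
Convexity of $\log\psi_{hk}$ gives
$$v_k-z_h\ge\nabla\log\psi_{hk}(x_h)\cdot(x_h'-x_h).$$
Multiply by $c_{hk}\ge0$, sum over $k$, and use the first identity in (A.1):
$$\lambda\cdot(x_h'-x_h)\ge\nu_hm_hz_h-\sum_kc_{hk}v_k .\tag{A.2}$$
Next, $m_h'\ge p'\cdot e_h$ and concavity of the logarithm imply
$$m_hz_h\ge\sum_kp_ke_{hk}v_k ,\tag{A.3}$$
with strict inequality if $m_h'>p'\cdot e_h$. Substitute (A.3) into (A.2) and sum over households. The coefficient of each $v_k$ is zero by the second identity in (A.1). This proves (8) and its strict version.

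*Part (ii).* With identical homothetic preferences, $c_{hk}/m_h$ does not depend on $h$. The second identity in (A.1) shows that this common value is positive.

For the other case, differentiating the budget constraint gives $\sum_gp_g\,\partial x_{hg}/\partial p_k=-x_{hk}$. Using this to eliminate the own-price derivative from (7), we obtain
$$c_{hk}=p_kx_{hk}\Big[\mu_k-\sum_{g\ne k}(\sigma_{hgk}-1)\,\beta_{hg}\,(\mu_g-\mu_k)\Big].\tag{A.4}$$
Rescale $\lambda$ so that $\min_g\mu_g=1$, and put
$$D_h=\nu_h-1=\sum_g\beta_{hg}(\mu_g-1)\ge0,\qquad D=\min_hD_h .$$
The definition of $R$ gives $D_h\le RD$ for all $h$.

Suppose $\sum_he_h\ge(1-a)X$ for some $a\le1$. Choose $k$ with $\mu_k=1$. For this good, the bracket in (A.4) is at most $1-(\underline\sigma-1)D$. The second identity in (A.1) therefore gives
$$p_kX_k\,[1-(\underline\sigma-1)D]\ \ge\ \sum_hc_{hk}\ \ge\ (1+D)(1-a)\,p_kX_k .$$
Rearranging,
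$$(\underline\sigma-a)D\le a .\tag{A.5}$$
Now take $a=\alpha^*$. By (4), $\underline\sigma-\alpha^*=\alpha^*(\bar\sigma-1)R$. So (A.5) yields $(\bar\sigma-1)RD\le1$.

Finally, consider any $h$ and $k$. We have $\mu_k\ge1$, $\mu_g-\mu_k\le\mu_g-1$ and $0\le\sigma_{hgk}-1\le\bar\sigma-1$. Hence the bracket in (A.4) is at least
$$1-(\bar\sigma-1)D_h\ \ge\ 1-(\bar\sigma-1)RD\ \ge\ 0 .\qquad∎$$

**Proof of Proposition 1.**

*Part (i).* The map that sends each $y_j$ to the Euclidean projection of $y_j+\lambda_j(y)$ onto $Y_j$ is continuous on $Y$. By Brouwer's theorem it has a fixed point. There,
$$\lambda_j(y)\cdot(y_j'-y_j)\le0\quad\text{for all }j\text{ and all }y_j'\in Y_j .\tag{A.6}$$
By Lemma 1(iii), this is stationarity.

*Part (ii).* Let $y$ satisfy the share bound, and fix $j$. By (6) and Lemma 2(ii), all $c_{hk}$ for the pair $(p(y),e^j(y))$ are nonnegative.

Suppose a plan $y_j'$ raises profit from $u$ to $u'>u$, and let $p'$ be the resulting prices. Incomes are then
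$$m_h'=p'\cdot e^j_h(y)+\theta_{hj}(u'-u)\,p'\cdot b_j\ \ge\ p'\cdot e_h^j(y),$$
with strict inequality for every shareholder. Markets clear before and after the deviation, so total demand changes by $y_j'-y_j$. Lemma 2(i) gives
$$\lambda_j(y)\cdot(y_j'-y_j)>0 .\tag{A.7}$$
At a stationary profile, this contradicts (A.6).

*Part (iii).* If $\alpha\le\alpha^*$, then at every $y\in Y$ a strict improvement implies (A.7). This is pseudo-concavity. Parts (i) and (ii) give existence. Conversely, every equilibrium is stationary, because $Y_j$ is convex and $\Pi_j$ is differentiable. ∎

**Proof of Corollary 1.** Under Cobb–Douglas preferences, $\underline\sigma=\bar\sigma=1$ and $R$ is finite, so $\alpha^*=1>\alpha$. Under identical homothetic preferences, Lemma 2(ii) gives $c_{hk}\ge0$ with no share bound. The proof of Proposition 1 then applies unchanged. ∎

**Proof of Corollary 2.** The profiles that are constant within groups form a compact convex set, and the projection map above sends this set into itself. So a stationary profile of this form exists. At that profile, $X_k(y)\ge Ny_{jk}$, and Proposition 1(ii) applies. For CES, $1/\alpha^*=[1+(\sigma-1)R]/\sigma\le R$. ∎

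**Proof of Proposition 2.** See Appendix B.

**Proof of Proposition 3.** The Cobb–Douglas case is covered by $\alpha<\alpha^*$, because $X(y)-y_j\gg0$ implies $\alpha<1$.

Fix $j$. Write $u=\Pi_j(y)$, $p=p(y)$ and $\tilde w_h=w_h(0,y_{-j})$. When $u\ge0$, define $e^j(y)$ by (5). When $u<0$, define
$$e_h^j(y)=\frac{p\cdot w_h(y)}{p\cdot\tilde w_h}\,\tilde w_h .$$
The definitions agree at $u=0$. They give a continuous endowment list that reproduces actual incomes at $p$. Let $\lambda_j(y)=\lambda(p,e^j(y))$.

There is an $\varepsilon>0$ such that all $c_{hk}\ge0$ whenever $u\ge-\varepsilon$. Under identical homothetic preferences, any $\varepsilon$ works. Otherwise, (6) and $\alpha<\alpha^*$ give $\sum_he^j_h\gg(1-\alpha^*)X$ whenever $u\ge0$. Compactness extends this inequality to $u\ge-\varepsilon$, and Lemma 2(ii) applies.

Set $t=\min\{1,\max\{0,-u/\varepsilon\}\}$ and $d_j(y)=(1-t)\lambda_j(y)+tp$. Apply the projection argument with $d_j$ in place of $\lambda_j$. At a fixed point, $y_j$ maximizes $d_j(y)\cdot y_j'$ over $Y_j$. Since $0\in Y_j$, we have $d_j\cdot y_j\ge0$.

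Suppose $u<0$ at this point. Then $p\cdot y_j<0$. If $t<1$, apply Lemma 2(i) with $p'$ equal to the market-clearing prices of the list $e^j$ and $m_h'=p'\cdot e_h^j$. This gives $\lambda_j\cdot\sum_he_h^j\ge\lambda_j\cdot X$. Since $u<0$, we have $\sum_he_h^j\le X-y_j$, with strict inequality in some coordinate. Hence $\lambda_j\cdot y_j<0$. Whatever the value of $t$, it follows that $d_j\cdot y_j<0$, a contradiction.

Thus every firm has nonnegative profit at the fixed point, and $d_j=\lambda_j$. The argument leading to (A.7) rules out profitable deviations. ∎

**Proof of Proposition 4.** It suffices to show that all $c_{hk}\ge0$ for every pair $(p(y),e^j(y))$. The proof of Proposition 1 then applies.

Let $u=\Pi_j(y)\in[0,\zeta]$. Since $X-\sum_he_h^j=y_j-u\Omega$ and $\Omega\le X$,
$$(1-\zeta+u)X\le\sum_he_h^j\le(1+u)X .$$
Let $\mu^\pm$ be the largest and smallest $\mu_g$, and let $\nu^\pm$ be the largest and smallest $\nu_h$.

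At a good attaining $\mu^+$, the bracket in (A.4) is at least $\underline\sigma\mu^+-(\underline\sigma-1)\nu^+$. At a good attaining $\mu^-$, it is at most $\underline\sigma\mu^--(\underline\sigma-1)\nu^-$. The second identity in (A.1) then gives
$$\underline\sigma\mu^+\le(\underline\sigma+u)\nu^+,\qquad\underline\sigma\mu^-\ge(\underline\sigma-\zeta+u)\nu^- .$$
Any two of the probability vectors $\beta_h$ have common mass at least $\delta$, so $\nu^+-\nu^-\le(1-\delta)(\mu^+-\mu^-)$. Subtracting the two displayed inequalities and using $\nu^\pm\le\mu^+$, we obtain
$$\underline\sigma\delta\,(\mu^+-\mu^-)\le\zeta\mu^+ .$$
That is, $\bar\eta(\mu^+-\mu^-)\le\mu^+$.

By the budget constraint, $\sum_{g\ne k}(\sigma_{hgk}-1)\beta_{hg}$ equals the own-price elasticity of good $k$ minus one. So the bracket in (A.4) is at least
$$\mu^--(\bar\eta-1)(\mu^+-\mu^-)=\mu^+-\bar\eta(\mu^+-\mu^-)\ge0 .$$

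For CES, $\bar\eta\le\sigma$, so $\zeta\ge\delta$. The remaining estimate is the familiar cross-ratio bound associated with Birkhoff (1957). By (3), the odds that $\beta_h$ assigns to any set of goods are at most $R$ times the odds under $\beta_{h'}$. Therefore
$$1-\delta\le\max_{0\le t\le1}\left(\frac{Rt}{1+(R-1)t}-t\right)=\frac{\sqrt R-1}{\sqrt R+1}.\qquad∎$$

**Proof of Proposition 5.** Consider firm $j$ with owner $o$. Let $e_o$ be her current consumption $x_o$, and let $e_h=w_h(y)$ for $h\ne o$. This list is continuous in $y$ and reproduces actual incomes. Let $\lambda=\lambda(p(y),e)$.

The projection argument gives a profile at which (A.6) holds for these vectors. Suppose a deviation by $j$ raises the owner's utility. It suffices to show that $\sum_h\lambda\cdot(x_h'-x_h)>0$, which contradicts (A.6).

We use the notation of Lemma 2. For $h\ne o$, we have $m_h'=p'\cdot e_h$, so (A.3) holds. For the owner, $\beta_{ok}=p_ke_{ok}/m_o$.

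*Part (i).* A Cobb–Douglas owner gains exactly when $z_o>\sum_k\beta_{ok}v_k$. This is (A.3) with strict inequality. Also, $c_{hk}=p_kx_{hk}\mu_k>0$ by (A.4). The proof of Lemma 2(i) now gives the claim.

*Part (ii).* Put $a=1/(3R)$, $\rho=(\sigma-1)/\sigma$ and $M=\sum_hm_h$. Then $\sum_he_h\ge(1-a)X$ and $m_o\le aM$. Rescale so that $\min_g\mu_g=1$. From (A.5), $D_h\le1/[3(\sigma-a)]$. Consequently,
$$D_h\le\frac1{2\sigma},\qquad1-\rho\nu_h=\frac{1-(\sigma-1)D_h}{\sigma}\ge\frac2{3\sigma}.\tag{A.8}$$

For a probability vector $Q$ on goods and $V\in\mathbb R^L$, define
$$K_Q(V)=\log E_Q\exp(V)-E_QV\ge0 .$$
This function is convex in $V$ and vanishes at $V=0$, so $K_Q(\rho V)\le\rho K_Q(V)$. It is also concave in $Q$. Hence $Q\ge tQ'$, with $0<t\le1$, implies $K_Q(V)\ge tK_{Q'}(V)$.

Set $V=-\sigma v$, $K_h=K_{\beta_h}(V)$ and $Q_{hg}=\mu_g\beta_{hg}/\nu_h$. The last property gives $\nu_hK_{Q_h}(V)\ge K_h$ and $K_h\ge K_o/R$. The CES demand formula gives
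$$\lambda\cdot x_h'=\nu_hm_h\exp(z_h)\,\frac{E_{Q_h}\exp(V)}{E_{\beta_h}\exp(\rho V)},\qquad\lambda\cdot x_h=\nu_hm_h .$$
By (A.4), $c_{hk}=m_h\beta_{hk}[\sigma\mu_k-(\sigma-1)\nu_h]$. Using $t-1\ge\log t$, we obtain a stronger form of (A.2):
$$\lambda\cdot(x_h'-x_h)\ge\nu_hm_hz_h-\sum_kc_{hk}v_k+m_h(1-\rho\nu_h)K_h .\tag{A.9}$$

The owner gains only if her income rises by more than her CES price index. Therefore
$$z_o>\sum_k\beta_{ok}v_k-\frac{K_{\beta_o}(\rho V)}{\sigma-1}\ \ge\ \sum_k\beta_{ok}v_k-\frac{K_o}{\sigma}.$$
Sum (A.9) over households. The terms linear in $v$ cancel by (A.1). Since $1-\rho\nu_o-\nu_o/\sigma=-D_o$,
$$\sum_h\lambda\cdot(x_h'-x_h)>\sum_{h\ne o}m_h(1-\rho\nu_h)K_h-m_oD_oK_o .$$
By (A.8), the right side is at least
$$\frac{MK_o}{\sigma R}\left[\frac23(1-a)-\frac16\right]\ge0 .\qquad∎$$

## Appendix B: An Economy Without Equilibrium

This appendix proves Proposition 2. We specify a family of economies, solve a limiting case, and use it to construct production sets on which best replies cycle.

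### B.1 Environment

Fix $\sigma>1$. Choose an integer $n\ge1$ and a number $d$ with
$$n>\frac1{\sigma-1},\qquad d>\frac{\sigma}{\sigma-1-1/n}.\tag{B.1}$$
Goods and households are both indexed by $0,\dots,n$. Good $0$ is the numéraire, and in this appendix we set $p_0=1$. All households have CES elasticity $\sigma$. For small $\varepsilon,\kappa>0$, endowments and weights are as follows.

| Household | Endowment | Weight on own-index good | Other weights |
|---|---|---|---|
| $0$ | $1/\varepsilon$ of good $0$ | $1$ | $\varepsilon$ on good $n$; $\varepsilon^2$ on the rest |
| $1\le i<n$ | $d$ of good $i-1$ | $1$ | $\varepsilon$ |
| $n$ | $d$ of good $n-1$ and $1/\kappa$ of good $n$ | $1$ | $\varepsilon\kappa$ |

Household $0$ owns both firms. Prices therefore depend only on total output, which we denote by $Z=y_1+y_2$. By (3),
$$R\le\varepsilon^{-3}\kappa^{-1}.\tag{B.2}$$

### B.2 Prices in the Limit

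Household $0$ demands
$$x_{0g}=\frac{(1+\varepsilon\,p\cdot Z)\,(a_{0g}/\varepsilon)\,p_g^{-\sigma}}{\sum_ka_{0k}p_k^{1-\sigma}}\qquad(g\ge1).$$
Household $n$ demands
$$x_{ng}=\frac{\varepsilon\,(\kappa d\,p_{n-1}+p_n)\,p_g^{-\sigma}}{p_n^{1-\sigma}+\varepsilon\kappa\sum_{k\ne n}p_k^{1-\sigma}}\qquad(g\ne n).$$
Its net demand for good $n$ is $(d\,p_{n-1}-\sum_{g\ne n}p_gx_{ng})/p_n$.

These expressions, and the other households' demands, extend smoothly to a neighborhood of $\varepsilon=\kappa=0$. At that point, markets $1,\dots,n$ clear when
$$Z_i=d\,\frac{p_{i-1}}{p_i}-d\quad(1\le i<n),\qquad Z_n=d\,\frac{p_{n-1}}{p_n}+p_n^{-\sigma}.$$
With $t_i=\log(p_{i-1}/p_i)$ and $T=\sum_it_i$, these equations become
$$Z_i=d(e^{t_i}-1)\quad(1\le i<n),\qquad Z_n=d\,e^{t_n}+e^{\sigma T}.\tag{B.3}$$
Let $\mathbf 1_g$ be the $g$-th unit vector and $\mathbf 1$ the vector of ones. At $Z=(d+1)\mathbf 1_n$, the solution is $t=0$. The Jacobian in $t$ is triangular with positive diagonal.

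The implicit function theorem gives prices that are smooth in $(Z,\varepsilon,\kappa)$ near this point. For $\varepsilon,\kappa>0$ and $Z\ge0$, Walras' law clears market $0$. By Lemma 1, these are then the economy's unique prices. At $\varepsilon=\kappa=0$ they do not depend on $Z_0$.

Define a direction $f$ by
$$f_0=0,\qquad f_i=d/n\quad(1\le i<n),\qquad f_n=d/n+\sigma .$$
In the limit, consider total output $Z(S)=(d+1)\mathbf 1_n+Sf$. Put
$$G(S)=p(Z(S))\cdot Z(S),\qquad q(S)=p(Z(S))\cdot f .$$
Primes denote derivatives at $S=0$. Differentiating (B.3) gives $t_i'=1/n$, so $T'=1$ and $p_i'=-i/n$. In particular,
$$q'=-\sum_{i=1}^n\frac in\,f_i<0 .$$
Summing (B.3) over $i$ and differentiating twice gives
$$(d+\sigma)T''+d/n+\sigma^2=0 .$$
Multiplying (B.3) by prices and summing gives $G=d+e^{(\sigma-1)T}$. Hence, by (B.1),
$$G''=(\sigma-1)\big(\sigma-1+T''\big)=\frac{(\sigma-1)\,\big[d(\sigma-1-1/n)-\sigma\big]}{d+\sigma}>0 .$$

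### B.3 Production Sets and Best Replies

Take the base plans
$$\bar y_1=(d+1)\mathbf 1_n+\kappa\mathbf 1,\qquad\bar y_2=\kappa\mathbf 1 .$$
Let $\tau_j=f-\gamma_j\mathbf 1_0$, where $\gamma_j$ is chosen so that $\nabla_{y_j}\Pi_j(\bar y)\cdot\tau_j=0$. This determines $\gamma_j$ continuously near $\varepsilon=\kappa=0$, because $\partial\Pi_j/\partial y_{j0}=1$ there. Define
$$\phi_j(s_1,s_2)=\Pi_j(\bar y_1+s_1\tau_1,\ \bar y_2+s_2\tau_2),\qquad B_{jl}=\frac{\partial^2\phi_j}{\partial s_j\,\partial s_l}(0,0).$$
By construction, $\partial\phi_j/\partial s_j=0$ at the origin. At $\varepsilon=\kappa=0$, with $S=s_1+s_2$,
$$\phi_1=G(S)-s_2q(S)-\gamma_1s_1,\qquad\phi_2=s_2q(S)-\gamma_2s_2 .$$
It follows that
$$B_{11}=G''>0,\qquad B_{12}=G''-q'>0,\qquad B_{21}=q'<0,\qquad B_{22}=2q'<0 .$$
By continuity, these signs persist for all $\varepsilon,\kappa\in[0,\varepsilon_0]$, for some $\varepsilon_0\in(0,1)$ that depends only on $\sigma$, $n$ and $d$. Fix $\varepsilon=\varepsilon_0$. For sufficiently large $\bar R$, set $\kappa=\varepsilon_0^{-3}/\bar R\le\varepsilon_0$.

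Let
$$Y_j=\{\bar y_j+s\tau_j:\ |s|\le r\},$$
where $r>0$ is small enough that every coordinate of $r\tau_j$ is at most $\kappa$ in absolute value. Then $Y_j\subset\mathbb R^{n+1}_+$.

Each firm supplies at most $2\kappa$ of any good other than $n$, and those goods have aggregate endowment at least $d$. Each firm supplies at most $d+3$ of good $n$, whose endowment is $1/\kappa$. Together with (B.2), this gives
$$R\le\bar R,\qquad\alpha\le\Big(d+3+\frac2d\Big)\kappa=\frac C{\bar R},\qquad C=\Big(d+3+\frac2d\Big)\varepsilon_0^{-3}.$$

It remains to show that there is no equilibrium when $r$ is small. Since $B_{11}>0$, the payoff $\phi_1$ is strictly convex in $s_1$ on $[-r,r]^2$. Firm 1's best replies are therefore endpoints.

Choose $\chi\in(0,1)$ with $\chi|B_{22}|\le|B_{21}|/2$. Suppose $s_1=r$. For every $s_2\in[-\chi r,r]$,
$$\frac{\partial\phi_2}{\partial s_2}=B_{21}r+B_{22}s_2+O(r^2)\le-\frac{|B_{21}|}2\,r+O(r^2)<0 .$$
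Every best reply of firm 2 thus has $s_2\le-\chi r$. Against such a reply,
$$\phi_1(r,s_2)-\phi_1(-r,s_2)=\int_{-r}^r\big(B_{11}s+B_{12}s_2+O(r^2)\big)\,ds=2rB_{12}s_2+O(r^3)<0 .$$
So firm 1 prefers $-r$.

If instead $s_1=-r$, the same estimates with signs reversed show that firm 2's best replies have $s_2\ge\chi r$. Firm 1 then prefers $r$. No profile is an equilibrium.

Finally, add free disposal by including every nonnegative vector that lies below a point of $Y_j$. The sets remain compact and convex, and the bounds on $R$ and $\alpha$ are unchanged. By Lemma 1, profit is strictly increasing in each of the firm's outputs. Every best reply therefore lies on the original segment, and there is still no equilibrium. ∎
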